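\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\operatorname{Conf}}
\newcommand{\DF}{\operatorname{DConf}}
\newcommand{\st}{\operatorname{st}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{A short proof of Abrams' stabilization theorem for no-$k$-equal configuration spaces on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F^k(G,n)$ be the space of $n$ labelled points on a graph $G$, no $k$ of which coincide. Alvarado-Gardu\~no and Gonz\'alez used discrete Morse theory to show that its cubical model $\DF^k(G,n)$ has the correct homotopy type once $G$ is sufficiently subdivided. We give a short direct proof under the same hypothesis. It produces an equivariant strong deformation retraction.
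\end{abstract}

\section{Introduction and main result}

For integers $2\le k\le n$, the \emph{no-$k$-equal configuration space} of a space $X$ is
$$\F^k(X,n)=\{(x_1,\ldots,x_n)\in X^n\colon \text{no $k$ of the $x_i$ are equal}\}.$$
We call the coordinates \emph{particles}; the symmetric group $\Sigma_n$ acts by relabelling them. The value $k=2$ gives the usual configuration space. When $X=G$ is a finite graph, one would like to replace this non-compact space by the finite cubical complex $\DF^k(G,n)$, the union of the closed cells of $G^n$ that lie in $\F^k(G,n)$.

\smallskip
For $k=2$, Abrams \cite{Ab} showed that this is possible if $G$ has enough vertices, and he conjectured a sharper bound on how many are needed. That bound was established by Kim, Ko and Park \cite{KKP} and by Prue and Scrimshaw \cite{PS}, both using discrete Morse theory. Wawrykow \cite{Wa} has since given a geometric approach under Abrams' original, stronger hypothesis. For general $k$, a homological comparison is due to Chettih \cite{Ch}, and Dover \cite{Do} has obtained one for more general collision rules. The homotopy equivalence was proved by Alvarado-Gardu\~no and Gonz\'alez \cite{AG} under the following hypothesis, in which a vertex is \emph{essential} if its degree is not $2$.

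\begin{definition}[\cite{AG}]\label{suff}
A graph is \emph{$(k,n)$-sufficiently subdivided} if:
\begin{itemize}
\item[$(S.1)$] each path joining two different essential vertices contains at least $n-k+2$ vertices, counting its ends;
\item[$(S.2)$] each homotopically non-trivial cycle contains at least $n-k+3$ vertices.
\end{itemize}
\end{definition}

We reprove their theorem in the following slightly stronger form.

\begin{theorem}\label{main}
Let $2\le k\le n$, and let $G$ be a $(k,n)$-sufficiently subdivided finite connected graph. Then $\DF^k(G,n)$ is a $\Sigma_n$-equivariant strong deformation retract of $\F^k(G,n)$. In particular, the inclusion
$$\DF^k(G,n)\hookrightarrow\F^k(G,n)$$
is a homotopy equivalence.
\end{theorem}

The proof in \cite{AG}, modelled on \cite{PS}, inserts one vertex at a time and builds an acyclic matching on the new cells. It then passes to the limit over subdivisions and applies Whitehead's theorem. None of these steps is needed here. We cut $\F^k(G,n)$ into convex pieces according to the order of the particles along $G$. By sliding the particles one group at a time, we show that the discrete model meets each closed piece in a contractible set. The deformation is then a straight-line homotopy on every piece. Besides basic facts on polyhedra, the only result we quote is the Tietze extension theorem.

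\smallskip
Several ingredients are familiar. The convex pieces form the braid stratification studied by Furuse, Mukouyama and Tamaki \cite{FMT}, and the order of particles along edges also underlies \'Swi\k{a}tkowski's model \cite{Sw}. Building a map piece by piece inside contractible sets is the method of the carrier lemma \cite{Bj}. Packing particles along edges is reminiscent of the gradient field of Farley and Sabalka \cite{FS}. The boundary case $n=k$ is a version of the classical retraction onto the simplicial deleted product; compare \cite{Sh,Hu}. What we add is the contractibility statement, Theorem~\ref{key}, and its use in comparing the two spaces.

\section{Order types}

Throughout, $G$ is as in Theorem~\ref{main}, with vertex set $V$, and we write $C=\F^k(G,n)$ and $D=\DF^k(G,n)$. By $(S.2)$, $G$ is a simple graph. The \emph{star} $\st(v)$ of a vertex $v$ is the union of $v$ and the open edges incident to it. Closed cells of $G$ with a common point have a common vertex, and $v$ lies in the smallest closed cell containing a point $y$ exactly when $y\in\st(v)$. Hence, for $x\in G^n$,
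\begin{equation}\label{stars}
x\in D\iff\text{every star contains fewer than $k$ particles of $x$.}
\end{equation}

Let $W$ be the set of essential vertices or, if $G$ is a cycle, a single vertex. The components of $G\setminus W$ are open arcs, called \emph{primitive edges} as in \cite{AG}. Parametrize the closure of each primitive edge $e$ by arc length, $\gamma_e\colon[0,L_e]\to G$, so that vertices correspond to integers. Call $e$ a \emph{loop} if $\gamma_e(0)=\gamma_e(L_e)$. Definition~\ref{suff} gives
\begin{equation}\label{lengths}
L_e\ge n-k+1\ \text{ for all $e$},\qquad L_e\ge n-k+3\ \text{ if $e$ is a loop}.
\end{equation}

A \emph{cluster} of $x\in G^n$ is the set of all particles located at one occupied point of $G\setminus W$. The \emph{order type} of $x$ records which particles sit at each vertex of $W$, and the sequence of clusters met along each primitive edge. We identify an order type $\sigma$ with the set of points that have it. If $\sigma$ has $m_e$ clusters on $e$, consider the product of simplices
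$$P_\sigma=\prod_e\{(z_{e,1},\ldots,z_{e,m_e})\colon 0\le z_{e,1}\le\cdots\le z_{e,m_e}\le L_e\}.$$
Let $\chi_\sigma\colon P_\sigma\to G^n$ put the $i$-th cluster of $e$ at $\gamma_e(z_{e,i})$, leaving the particles on $W$ where they are. It maps the interior of $P_\sigma$ bijectively onto $\sigma$.

\smallskip
On a proper face $Q$ of $P_\sigma$, some clusters have merged or have reached $W$. The relative interior of $Q$ maps onto a single order type $\tau$, the \emph{type of $Q$}. Deleting the coordinates that have become redundant gives an affine isomorphism
$$\pi_Q\colon Q\to P_\tau\qquad\text{with}\qquad\chi_\tau\pi_Q=\chi_\sigma|_Q.$$
These identifications are transitive when one passes to a face of a face.

\smallskip
The space $C$ is open in $G^n$ and is a union of order types. For $\sigma\subseteq C$, put
$$C_\sigma=\chi_\sigma^{-1}(C),\qquad D_\sigma=\chi_\sigma^{-1}(D).$$
If a face of $P_\sigma$ meets $C_\sigma$, then so does its relative interior, so its type is contained in $C$. Since $D$ is a subcomplex of $G^n$, the set $D_\sigma$ is the intersection of $P_\sigma$ with finitely many closed cubes of the integer grid, taken together. Thus $D_\sigma$ is a compact polyhedron. The key fact, proved in Sections~\ref{sec:target} and~\ref{sec:slide}, is the following.

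\begin{theorem}\label{key}
If $n>k$, then $D_\sigma$ is non-empty and contractible for every order type $\sigma\subseteq C$.
\end{theorem}

We use it through a standard extension property.

\begin{lemma}\label{ext}
Let $K$ be a non-empty contractible compact polyhedron, and $A$ a closed subset of a metric space $X$. Then every map $A\to K$ extends to a map $X\to K$.
\end{lemma}
\begin{proof}
Place $K$ in a cube $B$, triangulated so that $K$ is a subcomplex. As $K$ is contractible, its identity map extends, one simplex at a time, to a retraction $B\to K$. By Tietze's theorem the given map extends to $X\to B$. Compose the two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Case $n>k$.} By induction on $\dim P_\sigma$, we construct retractions $\rho_\sigma\colon C_\sigma\to D_\sigma$, for $\sigma\subseteq C$, such that
\begin{equation}\label{compat}
\rho_\sigma=\pi_Q^{-1}\rho_\tau\pi_Q\quad\text{on } C_\sigma\cap Q
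\end{equation}
whenever $Q$ is a proper face of $P_\sigma$, of type $\tau$, that meets $C_\sigma$.

Given $\sigma$, the right-hand sides of (\ref{compat}) are already defined. They take values in $D_\sigma$ and fix the points of $D_\sigma\cap Q$. They agree on overlaps, by transitivity and by (\ref{compat}) in lower dimensions. Together with the identity of $D_\sigma$, they therefore define a map
$$(C_\sigma\cap\partial P_\sigma)\cup D_\sigma\longrightarrow D_\sigma$$
on a closed subset of $C_\sigma$. Theorem~\ref{key} and Lemma~\ref{ext} extend it to the required $\rho_\sigma$. For $g\in\Sigma_n$ we have $P_{g\sigma}=P_\sigma$ and $\chi_{g\sigma}=g\chi_\sigma$. So, inductively, $\sigma$ and $g\sigma$ pose the same extension problem, and we choose $\rho_{g\sigma}=\rho_\sigma$.

Now define $H\colon C\times[0,1]\to G^n$ by
\begin{equation}\label{homotopy}
H(\chi_\sigma(z),t)=\chi_\sigma\big((1-t)z+t\rho_\sigma(z)\big),\qquad z\in C_\sigma.
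\end{equation}
Every point of $C$ has a unique representative $(\sigma,z)$ with $z$ interior to $P_\sigma$. By (\ref{compat}), any other representative gives the same value, so $H$ is well defined. It is continuous because $\coprod_\sigma C_\sigma\times[0,1]\to C\times[0,1]$ is a quotient map. Indeed, this surjection is closed, being the restriction of a map of compact Hausdorff spaces to the full preimage of $C\times[0,1]$.

If $z$ is interior to $P_\sigma$ and $t<1$, then $(1-t)z+t\rho_\sigma(z)$ is interior too, so (\ref{homotopy}) lies in $\sigma\subseteq C$. For $t=1$ it lies in $D$. Finally, $H$ starts at the identity, fixes $D$ pointwise, and is equivariant.

\medskip\noindent
\textbf{Case $n=k$.} Embed the simple graph $G$ in $\mathbb{R}^V$ by barycentric coordinates, so that $\st(v)$ is the part of $G$ where the $v$-coordinate is positive. For $x\in G^n$, let $\mu\in\mathbb{R}^V$ be the coordinatewise minimum of $x_1,\ldots,x_n$, and let $|\mu|$ be the sum of its coordinates. By (\ref{stars}), $x\in D$ if and only if $\mu=0$. Also $|\mu|<1$ for $x\in C$, since $|\mu|=1$ forces $x_1=\cdots=x_n=\mu$. For $x\in C$ and $t\in[0,1]$, set
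$$H(x,t)_i=\frac{x_i-t\mu}{1-t|\mu|}.$$
This vector has non-negative coordinates with sum $1$, and its support is contained in that of $x_i$. So it is a point of $G$. Distinct particles stay distinct, so $H(x,t)\in C$. At $t=1$ the coordinatewise minimum is $0$, so $H(x,1)\in D$. Again $H$ starts at the identity, fixes $D$ pointwise, and is equivariant.
\end{proof}

\section{The target configuration}\label{sec:target}

It remains to prove Theorem~\ref{key}. Assume $n>k$, and fix an order type $\sigma\subseteq C$. In this section we find the point onto which $D_\sigma$ will be contracted.

\begin{lemma}\label{count}
Consider a row of clusters, each with fewer than $k$ particles, and with $N$ particles in total. It can be divided into at most $\max(1,N-k+2)$ blocks of consecutive clusters, each block having fewer than $k$ particles.
\end{lemma}
\begin{proof}
If $N<k$, one block suffices. Otherwise, let the first block be the longest initial segment with fewer than $k$ particles, and let each remaining cluster be a block by itself. The first two blocks together have at least $k$ particles, so there are at most $N-k$ further blocks.
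\end{proof}

\begin{proposition}\label{target}
There is a point $a\in P_\sigma$ with integer coordinates such that:
\begin{itemize}
\item[(a)] each vertex of $G$ carries fewer than $k$ particles of $\chi_\sigma(a)$, so that $a\in D_\sigma$;
\item[(b)] $1\le a_{e,i}\le L_e-1$ for all $e$ and $i$, except possibly on one primitive edge, which is not a loop.
\end{itemize}
\end{proposition}
\begin{proof}
Call a primitive edge \emph{exceptional} if it is not a loop and its clusters contain at least $n-1$ particles in total. Since $n\ge3$, there is at most one exceptional edge.

Let $e$ be non-exceptional. Lemma~\ref{count} divides its clusters into at most $n-k+2$ blocks if $e$ is a loop, and into at most $\max(1,n-k)=n-k$ blocks otherwise. By (\ref{lengths}), there are at most $L_e-1$ blocks in either case. Place them, in order, at $\gamma_e(1),\gamma_e(2),\ldots$

Let $e$ be exceptional. At most one particle lies outside the open arc $e$, so at most one end of $e$ is occupied. List the clusters of $e$ starting from that end, with the particle sitting there as an additional first cluster. If neither end is occupied, start from either one. Lemma~\ref{count} gives at most $n-k+2\le L_e+1$ blocks. Place them, in order, on consecutive vertices of the closure of $e$, beginning at the starting end.

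No particle on $W$ has been moved, so this defines a point $a\in P_\sigma$ satisfying (b). Each vertex carries either a single block or only the particles that $\sigma$ fixes there. This gives (a).
\end{proof}

We refer to the vertex occupied by a particle in $\chi_\sigma(a)$ as the \emph{target} of that particle.

\section{Contractibility}\label{sec:slide}

\begin{proof}[Proof of Theorem~\ref{key}]
We contract $D_\sigma$ to $a$, treating one primitive edge at a time and leaving the exceptional edge, if there is one, for last. Let $e$ be the edge being treated, and drop it from the notation. We make two sweeps, moving one coordinate at a time, linearly:
\begin{itemize}
\item[(I)] for $i=1,2,\ldots,m$ in turn, move $z_i$ to $\min(z_i,a_i)$;
\item[(II)] for $i=m,m-1,\ldots,1$ in turn, move $z_i$ to $\max(z_i,a_i)$.
\end{itemize}
Each move depends continuously on $z$, and after both sweeps $z_i=a_i$ for all $i$. We only have to show that no move leaves $D_\sigma$. The reflection $t\mapsto L-t$ turns (II) into (I) and preserves the properties of $a$ in Proposition~\ref{target}, so it suffices to consider (I).

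Let $z\in D_\sigma$ be the position just before the $i$-th move, so that $z_j\le a_j$ for $j<i$. We may assume $z_i>a_i$. Replace $z_i$ by any $s\in[a_i,z_i]$. The new point lies in $P_\sigma$, because $z_j\le a_j\le a_i\le s$ for $j<i$, and $s\le z_i\le z_j$ for $j>i$.

By (\ref{stars}), we need only check the stars that have gained particles, that is, those containing $\gamma(s)$ but not $\gamma(z_i)$. Let $\st(v)$ be such a star. Then $v=\gamma(p)$ for an integer $p\in[0,L]$ with $|s-p|<1$ and $|z_i-p|\ge1$. Since $a_i\le s\le z_i$, it follows that
$$a_i\le p\qquad\text{and}\qquad p+1\le z_i\le L.$$
So either $0<p<L$, or $p=a_i=0$. In the second case $e$ is exceptional, hence not a loop. In both cases, $\gamma(t)\in\st(v)$ if and only if $|t-p|<1$. We now examine which particles, besides the $i$-th cluster, can lie in $\st(v)$.
\begin{itemize}
\item A cluster $j>i$ of $e$ cannot, since $z_j\ge z_i\ge p+1$.
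\item If a cluster $j<i$ of $e$ does, then $p-1<z_j\le a_j\le a_i\le p$. Hence $a_j=a_i=p$.
\item If a particle outside the clusters of $e$ does, then $v\in W$, so $a_i=p=0$ and $e$ is the last edge to be treated. That particle therefore already sits at its target, which must be $v$, the only vertex in $\st(v)$.
\end{itemize}
Thus either the $i$-th cluster is alone in $\st(v)$, or all particles in $\st(v)$ have target $v$. There are fewer than $k$ of them in either case, by $\sigma\subseteq C$ in the first and by Proposition~\ref{target}(a) in the second.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
For $n>k$, the subdivision hypothesis was used only to make $G$ simple and to prove Proposition~\ref{target}, and there is room to spare. If each successive block in Lemma~\ref{count} is taken as long as possible, then any two consecutive blocks hold at least $k$ particles. The number $b$ of blocks then satisfies $k\lfloor b/2\rfloor\le N$, with strict inequality for odd $b$, so $b\le\lfloor N/k\rfloor+\lceil N/k\rceil$. Hence the conclusion of Theorem~\ref{main} also holds whenever every primitive edge has at least $\lfloor n/k\rfloor+\lceil n/k\rceil$ interior vertices, since then no exceptional edge is needed. For fixed $k\ge3$ and large $n$, this asks for about $2n/k$ vertices per primitive edge instead of $n-k$.
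\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem{AG} O.~Alvarado-Gardu\~no and J.~Gonz\'alez, \emph{Abrams' stabilization theorem for no-$k$-equal configuration spaces on graphs}, arXiv:2407.07854.

\bibitem{Bj} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{Ch} S.~Chettih, \emph{Dancing in the stars: topology of non-$k$-equal configuration spaces of graphs}, Ph.D. thesis, University of Oregon, 2016.

\bibitem{Do} J.~Dover, \emph{Forbidden partition configuration spaces of graphs}, Bull. Aust. Math. Soc. (2025), doi:10.1017/S000497272400131X.

\bibitem{FS} D.~Farley and L.~Sabalka, \emph{Discrete Morse theory and graph braid groups}, Algebr. Geom. Topol. 5 (2005), 1075--1109.

\bibitem{FMT} M.~Furuse, T.~Mukouyama and D.~Tamaki, \emph{Totally normal cellular stratified spaces and applications to the configuration space of graphs}, arXiv:1312.7368.

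\bibitem{Hu} S.-T.~Hu, \emph{Isotopy invariants of topological spaces}, Proc. Roy. Soc. London Ser. A 255 (1960), 331--366.

\bibitem{KKP} J.~H.~Kim, K.~H.~Ko and H.~W.~Park, \emph{Graph braid groups and right-angled Artin groups}, Trans. Amer. Math. Soc. 364 (2012), 309--360.

\bibitem{PS} P.~Prue and T.~Scrimshaw, \emph{Abrams's stable equivalence for graph braid groups}, Topology Appl. 178 (2014), 136--145.

\bibitem{Sh} A.~Shapiro, \emph{Obstructions to the imbedding of a complex in a euclidean space. I. The first obstruction}, Ann. of Math. (2) 66 (1957), 256--269.

\bibitem{Sw} J.~\'Swi\k{a}tkowski, \emph{Estimates for homological dimension of configuration spaces of graphs}, Colloq. Math. 89 (2001), 69--79.

\bibitem{Wa} N.~Wawrykow, \emph{A discrete model for surface configuration spaces}, arXiv:2504.10406.

\end{thebibliography}

\end{document}
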